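# Tight Bounds on the Size of the LZ-End Parse

Claude

*Autonomous unpublished manuscript*

**Abstract.** LZ-End is the variant of the Lempel-Ziv parse in which every source must end at a phrase boundary. This restriction allows fast random access to the compressed text, but its cost in space has remained open. For a text of length $n$, the known bounds on the ratio between the size $z_e$ of the greedy LZ-End parse and the size $z$ of the Lempel-Ziv parse leave a gap from $\log n$ to almost $\log^2 n$. We close it by proving that $z_e=O(z\log(n/z))$, which is tight. We also bound $z_e$ in terms of the substring complexity $\delta$. It always holds that $z_e=O(\delta\log(n/\delta)\,\alpha(n/\delta))$, where $\alpha$ is the inverse Ackermann function, and some text families attain this bound. Both upper bounds come from showing that, at each length scale, the parser performs a form of path compression on a forest of $O(\delta)$ nodes. The lower bound makes the parser simulate a hard instance of path compression. It also shows that the greedy parse is not within a constant factor of the smallest LZ-End parse.

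## I. Introduction

The Lempel-Ziv parse [1] cuts a text into $z$ phrases, each being a new symbol or a copy of an earlier substring. It compresses repetitive collections very well. However, no structure of size $O(z)$ is known that returns an arbitrary text symbol in polylogarithmic time.

Kreft and Navarro [2] proposed LZ-End to ease extraction. It is the same greedy process, except that the source of each phrase must end where an earlier phrase ends. The parse can be computed in linear time [3]. Kempa and Saha [4] showed that its $z_e$ phrases support polylogarithmic-time access within $O(z_e)$ space, and Boneh and Gawrychowski [5] recently gave a faster, deterministic structure.

The price of the restriction is less well understood. The early separations from the non-overlapping Lempel-Ziv parse were by constant factors [2], [6], and a logarithmic separation was obtained recently by Bille et al. [7]. The first general upper bound, $z_e=O(z\log^2(n/z))$, is due to Kempa and Saha [4]. Gawrychowski, Kosche, and Manea [8] improved it by a doubly logarithmic factor, and we know of no better bound. The difficulty is that greedy LZ-End is not optimal among the parses of its kind. One cannot bound it by exhibiting some small parse, as is done for Lempel-Ziv.

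In this paper we prove that
$$z_e=O(z\log(n/z)),$$
which is tight for all $n$ and $z$.

We then consider the substring complexity $\delta\le z$, for which $z=O(\delta\log(n/\delta))$ is known [9], [10]. One could expect the same bound for LZ-End, but it is false. We prove that
$$z_e=O(\delta\log(n/\delta)\,\alpha(n/\delta)),$$
and that this is tight throughout the range $\log^2 n\le\delta\le n$. Our construction also separates $z_e$ from the smallest LZ-End parse by a factor $\Omega(\alpha(n))$. The largest such gap we know from previous work is 2 [11].

One step of our proof parallels the argument with which Navarro, Ochoa, and Prezza [12] proved that $z=O(b\log(n/b))$, where $b$ is the size of the smallest bidirectional scheme. They handle one length scale at a time, and follow each block through the copies until it meets a phrase boundary, so that only a few places count at each scale. We apply this tracing to the copies made by LZ-End itself, and continue it after each boundary is met. The boundaries visited form a forest. Parsing a repeated substring moves up a path of this forest and leaves shortcuts behind.

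We analyze those paths with heavy-path decompositions [13] and with Tarjan's method for path compression [14], in the form given by Cormen et al. [15]. To avoid the factor $\alpha$ in terms of $z$, we show that when many Lempel-Ziv phrases share a node, most of them skip many of the following scales. The lower bound adapts Tarjan's double induction [14].

## II. Basic Concepts

| Symbol | Meaning |
|---|---|
| $T$, $n$ | The text and its length |
| $z$ | Size of the Lempel-Ziv parse, with overlaps allowed |
| $z_e$ | Size of the greedy LZ-End parse |
| $z_{end}$ | Size of the smallest LZ-End parse |
| $\delta$ | Substring complexity |
| $b$, $g$ | Sizes of the smallest bidirectional scheme and straight-line program |
| $\alpha$ | Inverse Ackermann function |

### A. Strings

A *cut* of $T[1..n]$ is an integer in $[0,n]$, and we write $T(x..y]=T[x+1..y]$. The occurrence $T(x..y]$ is *leftmost* if the same string has no occurrence starting earlier. Any extension of a leftmost occurrence is also leftmost.

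Inside asymptotic notation, $\log x$ stands for $\log_2(2+x)$. For $1\le m\le n$, summing over the powers of two $\ell\le n$ gives
$$\sum_\ell \min(m,n/\ell)=O(m\log(n/m)). \tag{1}$$

### B. Lempel-Ziv and LZ-End Parsing ($z$, $z_e$, $z_{end}$)

Each phrase of the Lempel-Ziv parse is the longest prefix of the remaining text that has an occurrence starting earlier, or one symbol if there is no such prefix. Forbidding overlaps can only increase $z$, so our upper bound also holds for that variant.

The LZ-End parse is given by its *boundaries*, the cuts $0=e_0<e_1<\dots<e_{z_e}=n$. At a boundary $e<n$, let $\mu$ be the length of the longest prefix of $T(e..n]$ that has an occurrence ending at a boundary $e'\le e$. We call this prefix the *copied part* of the phrase, and that occurrence its *source*.

Two conventions are in use. The next boundary is $e+\max(\mu,1)$ in [4], and $\min(e+\mu+1,n)$ in [2]. All our bounds on $z_e$ hold under both. We write $z_{end}$ for the least size of a parse in which every phrase is a single symbol or has an earlier occurrence ending at a phrase end.

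*Example:* The LZ-End parse of `axbaxcbaxdcbaxydcba`, under the first convention, is

`a|x|b|ax|c|bax|d|cbax|y|d|c|b|a`.

Lempel-Ziv copies the final `dcba` at once. LZ-End needs four phrases, because no boundary is available at the end of `dc`, `dcb`, `dcba`, `cb`, `cba`, or `ba`. Afterwards, every suffix of `dcba` can be copied in one phrase.

From now on, "boundary" always refers to the greedy LZ-End parse. An occurrence $T(u..v]$ *contains* the boundaries in $(u,v]$. Our upper bounds use only the two properties below. The first is the usual exchange argument for greedy parses [12].

**Lemma 1.**

(a) If $T(x..y]$ has an occurrence ending at a boundary $e\le x$, then there is at most one boundary in $[x,y)$.

(b) If $u<v$ and $T(u..v]$ contains no boundary, then it occurs in $T(0..u]$. In particular, every nonempty leftmost occurrence contains a boundary.

*Proof.* (a) Let $e'$ be the first boundary in $[x,y)$. Then $T(e'..y]$ also has an occurrence ending at $e\le e'$, so the next boundary is at least $y$.

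(b) The occurrence lies inside a phrase and avoids its last symbol. It is therefore inside the copied part. ∎

### C. Substring Complexity ($\delta$)

Let $d_k$ be the number of distinct substrings of length $k$ in $T$, and let $\delta=\max_k d_k/k$. It is known that $\delta\le z$ and $\delta=O(b)$ [9], [10].

We call a cut $x$ *$\ell$-fresh* if $x<9\ell$, or $x>n-9\ell$, or $T(x-8\ell..x+8\ell]$ is a leftmost occurrence. The following count is standard [10].

**Lemma 2.** For $1\le\ell\le n$, any set of $\ell$-fresh cuts at pairwise distance at least $\ell$ has size $O(\min(\delta,n/\ell))$.

*Proof.* The bound $O(n/\ell)$ is clear. At most 18 of the cuts are outside $[9\ell,n-9\ell]$. Each other cut $x$ gives the $\ell$ leftmost occurrences $T(x-9\ell+i..x+8\ell+i]$, for $0\le i<\ell$. All these occurrences start at different cuts, so they are distinct strings of length $17\ell$. Hence there are at most $d_{17\ell}/\ell\le17\delta$ such cuts. ∎

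### D. The Inverse Ackermann Function ($\alpha$)

Let $A_0(x)=x+1$ and $A_{k+1}(x)=A_k^{(x+1)}(x)$, where the superscript denotes iteration. For $x\ge1$, the value $A_k(x)$ increases strictly in both $k$ and $x$. Moreover, $A_2(x)\ge2^{x+1}$. We define $\alpha(x)=\min\{k\ge2: A_k(1)\ge x\}$. Then both $\alpha(2x)$ and $\alpha(2^x)$ are at most $\alpha(x)+1$.

## III. Upper Bounds

We first turn the work of the parser at one scale into a sequence of paths in a forest. We then bound the cost of such sequences in two ways, which yield the bounds in terms of $z$ and of $\delta$.

### A. From Phrases to Paths

**Definition 1.** A *path system* in a rooted forest is a sequence $Q_1,\dots,Q_M$ of possibly empty paths, each directed towards a root. Some nodes of each path are designated as its *stops*. We require that, for all $q'<q$, at most one stop of $Q_q$ lies on $Q_{q'}$.

**Definition 2.** An *$\ell$-copy* is a pair of cuts $(x,y)$ such that $x$ is a boundary, $4\ell\le y-x\le8\ell$, and $T(x..y]$ occurs in $T(0..x]$.

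**Lemma 3.** Let $\ell\le n$, and let $(x_1,y_1),\dots,(x_M,y_M)$ be $\ell$-copies with $x_{q+1}\ge x_q+\ell$. There are a forest, whose nodes are $O(\min(\delta,n/\ell))$ boundaries, and a path system $Q_1,\dots,Q_M$ in it, such that:

1. The number of boundaries in $[x_q,x_q+\ell)$ is at most 3 plus the number of stops of $Q_q$.
2. For each node $a$ of $Q_q$ there is a cut $p\in[x_q,x_q+\ell)$ such that $T(p..y_q]$ is a prefix of $T(a..n]$.
3. Each path has at most $\ell$ nodes, and each node lies on at most $\ell$ paths.

*Proof.* **The forest.** For a cut $u<n$, let $u^+$ be the first boundary greater than $u$. If $u^+>u+\ell$, define $f(u)$ as the starting cut of the leftmost occurrence of
$$T(u..\min(u+8\ell,\;u^+-1)].$$
By Lemma 1(b), that occurrence ends at or before $u$. In particular $f(u)<u$.

The nodes of the forest are the $\ell$-fresh boundaries $a<n$ with $a^+>a+2\ell$. Lemma 2 bounds their number.

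To find the parent of a node $a$, start at $u=a$ and apply $f$ until $(u,u+\ell]$ includes a boundary. Let $a'$ be the last boundary in that interval. If $a'$ is a node, it is the parent of $a$, and we set $\mathrm{len}(a)=a'-u$. Otherwise $a$ is a root. Since $a'\le f(a)+\ell\le a-\ell$, there are no cycles.

**The paths.** Consider one $\ell$-copy $(x,y)$, and let $s$ be the last boundary in $[x,x+\ell)$. We build cuts $x=p_0<p_1<\cdots$ and nodes $a_1,a_2,\dots$ with the following invariant for $i\ge1$:

> $p_i<s$, and $T(a_i..a_i+y-p_i]$ is an occurrence of $T(p_i..y]$ that ends at or before $x$ and contains no boundary.

If there are fewer than two boundaries in $[p_i,s)$, we finish and set $k=i$. Otherwise we find an occurrence $T(u..u+y-p_i]$ of $T(p_i..y]$ that contains a boundary.

- If $i=0$, we take the leftmost occurrence.
- If $i\ge1$, we start at $u=a_i$ and replace $u$ by $f(u)$ as long as the occurrence contains no boundary. Each replacement is defined and gives another occurrence, because $\ell\le y-p_i\le8\ell$ and $u+y-p_i<u^+$.

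In both cases the occurrence found ends at or before $x$. It is also a prefix of a leftmost occurrence of length at most $8\ell$. Let $a_{i+1}$ be its last boundary, which is thus $\ell$-fresh, and let $p_{i+1}=p_i+a_{i+1}-u$.

The string $T(p_i..p_{i+1}]$ has an occurrence ending at the boundary $a_{i+1}\le x$. By Lemma 1(a),
$$\text{there is at most one boundary in }[p_i,p_{i+1}). \tag{2}$$
Hence $p_{i+1}<s$, and the invariant holds for $i+1$. Since $y-p_{i+1}>3\ell$, the boundary $a_{i+1}$ is a node.

Moreover, $a_{i+1}-u<\ell$. So, for $i\ge1$, our search is exactly the one that defines the parent of $a_i$. That parent is $a_{i+1}$, and
$$p_{i+1}-p_i=\mathrm{len}(a_i). \tag{3}$$

The path of $(x,y)$ is $a_1,\dots,a_{k-1}$. We make $a_i$ a stop if there is a boundary in $[p_i,p_{i+1})$. Property 1 follows from (2), as there are at most two boundaries in $[p_k,s]$. Property 2 follows from the invariant. The path has at most $\ell$ nodes because the $p_i$ are distinct cuts of $[x,x+\ell)$.

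**Shared nodes.** Let an earlier $\ell$-copy, whose data we write with primes, have a node $a'_{i'}=a_i$ in common with this path. Put $D'=s'-p'_{i'}<\ell$. Both $T(p_i..p_i+D']$ and $T(p'_{i'}..s']$ are prefixes of $T(a_i..n]$, so they are equal. Since $s'<x$, Lemma 1(a) shows that
$$\text{there is at most one boundary in }[p_i,p_i+D'). \tag{4}$$

Suppose that $a_i$ and $a_j$, with $i<j$, are stops that both lie on the earlier path. Applying (3) to both paths gives $p_{j+1}-p_i<D'$, which contradicts (4). So we have a path system.

Finally, there are two boundaries in $[p_i,s)$, so (4) implies $s-p_i>D'$. The value $s-p_i\in[1,\ell]$ thus increases each time a node is reused. This completes property 3. ∎

### B. Counting Stops

In the next three lemmas, the forest has $N$ nodes and the path system has $M$ paths.

**Lemma 4.** Partition the nodes of the forest into upward paths, called *strands*. Let $J$ be the number of pairs $(Q,P)$ such that the path $Q$ has a stop on the strand $P$. Then the total number of stops is at most $N+3J$.

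*Proof.* We process the paths in order and maintain a family of strand intervals that covers all the nodes. Each interval is a single node or is contained in a processed path. We start with the $N$ single nodes.

Let the current path have $m\ge1$ stops on a strand. No interval includes two of them. So each stop, other than the first and the last, lies in its own interval, located strictly between those two extreme stops. We remove these intervals and insert the interval from the first stop to the last. The size of the family grows by at most $3-m$. Since it never becomes negative, the lemma follows. ∎

**Lemma 5.** Let each path $Q$ have an integer *budget* $t_Q\ge0$. Assume that, for every integer $t\ge0$, each node lies on at most $8\cdot2^t$ paths of budget at most $t$. Then the number of stops is $O(N+\sum_Q(t_Q+1))$.

*Proof.* Let $O_v$ be the set of paths that use the edge from $v$ to its parent; it is empty for a root. At each internal node, call *heavy* one child $c$ that maximizes $|O_c|$, and call the others *light*. The edges from heavy children define the strands. Then $J\le M+\sum_{c\text{ light}}|O_c|$.

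For a set $S$ of paths with a common node, define
$$\Phi(S)=\sum_{Q\in S}\min(\log_2|S|,\;t_Q+5).$$
Adding a path to $S$ does not decrease $\Phi$. Removing a path $Q$ decreases it by at most $t_Q+7$, because $(m-1)\log_2\frac{m}{m-1}<2$ for all $m\ge2$.

By the hypothesis, at most half of the paths in $S$ have $2^{t_Q}<|S|/16$. The term of every other path grows by at least 1 when $|S|$ doubles.

Now fix a node $v$, and let $I_v$ be the disjoint union of the sets $O_c$ over its children. For a light child, $|I_v|\ge2|O_c|$. The set $O_v$ is obtained from $I_v$ by removing paths that end at $v$ and adding paths that start there. Therefore
$$\Phi(O_v)\ \ge\ \sum_{c}\Phi(O_c)+\frac12\sum_{c\text{ light}}|O_c|-\sum_{Q\text{ ends at }v}(t_Q+7),$$
where $c$ ranges over the children of $v$. When we sum over all $v$, the potentials cancel. We obtain $\sum_{c\text{ light}}|O_c|\le2\sum_Q(t_Q+7)$, and Lemma 4 concludes the proof. ∎

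**Lemma 6.** If every path has at most $\ell$ nodes, the number of stops is $O((N+M)\,\alpha(\min(N,\ell)))$.

*Proof.* Delete the parent edge of every node whose depth is a multiple of $\ell$. Each path splits into at most two, and we still have a path system.

Give each node its Strahler number as its *rank*. That is, leaves have rank 1, and any other node takes the largest rank of its children, plus 1 if two children attain it. The strands are the maximal connected sets of equal rank.

A strand of rank $r>1$ has two strands of rank $r-1$ attached to it, so there are at most $N/2^{r-1}$ strands of rank $r$. No rank exceeds $\min(N,\ell)$. Let $\bar\alpha=\alpha(\min(N,\ell))$.

We process the paths in order. For each strand $P$, let $\rho(P)$ be the largest rank reached by a processed path with a stop on $P$, or 0 if there is none. Let the current path have stops on the strands $P_1,\dots,P_m$, of ranks $r_1<\dots<r_m$. Then
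$$\rho(P_i)\le r_{i+2}\qquad\text{for all } i\le m-2.$$
Indeed, an earlier path going from $P_i$ to a rank above $r_{i+2}$ would include the current stops on both $P_{i+1}$ and $P_{i+2}$.

For $i\le m-2$, let $k_i$ be the largest $k$ with $A_k(r_i)\le r_{i+2}$, so that $0\le k_i\le\bar\alpha$. Let $c_i$ be the least $c$ with $A_{k_i}^{(c)}(r_i)>r_{i+2}$, so that $2\le c_i\le r_i+1$.

Suppose that $k_j=k_i=k$ for some $j\ge i+2$. Then
$$r_m\ \ge\ A_k(r_j)\ \ge\ A_k(r_{i+2})\ \ge\ A_k^{(c_i)}(r_i)\ >\ \rho(P_i).$$
The current path thus raises $\rho(P_i)$ to the threshold $A_k^{(c_i)}(r_i)$ or above for the first time. We charge index $i$ to the triple $(P_i,k,c_i)$.

Each triple is charged at most once. The number of triples is at most
$$(\bar\alpha+1)\sum_r rN/2^{r-1}\le4(\bar\alpha+1)N.$$
A path leaves uncharged only its last two indices and at most two indices for each value of $k$. Hence $J=O((N+M)\bar\alpha)$, and Lemma 4 applies. ∎

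### C. The Bound in Terms of $z$

**Theorem 7.** For every text, $z_e=O(z\log(n/z))$.

*Proof.* **Removing overlaps.** Call $[x,y)$ a *segment* if $T(x..y]$ occurs in $T(0..x]$. Consider a copied Lempel-Ziv phrase $T(u..v]$ whose source starts $\pi$ positions earlier. If $v-u\le\pi$, then $[u,v)$ is a segment.

Otherwise $T(u-\pi..v]$ has period $\pi$, and we take the two segments $[u,u+\pi)$ and $[\max(u+\pi,v-\pi),v)$. Let $e\in[u+\pi,v-\pi)$ be a boundary between them, and put
$$c=\min\bigl(\lceil(e-u)/\pi\rceil,\ \lfloor(v-e)/\pi\rfloor\bigr).$$
Then $T(e..e+c\pi]=T(e-c\pi..e]$, so the next boundary is at least $e+c\pi$. It is therefore at least twice as far from $u$ as $e$ is, or it exceeds $v-\pi$. So there are $O(\log(v-u))$ boundaries between the two segments.

By the concavity of the logarithm, all but $O(z\log(n/z))$ boundaries lie in at most $2z$ disjoint segments. It remains to count those that do.

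**Levels.** In a segment ending at $y$, at most three boundaries $e$ have $y-e<4$. Every other boundary has a *level* $j\ge0$, defined by $4\cdot2^j\le y-e<8\cdot2^j$.

Fix $j$ and let $\ell=2^j$. Scan all the boundaries of level $j$ from left to right. Select the first one, and then each one that is at least $\ell$ beyond the last selected one. A selected boundary $x$ and the end $y$ of its segment form an $\ell$-copy. The intervals $[x,x+\ell)$ cover the boundaries of level $j$, and each segment gives at most four $\ell$-copies. We apply Lemma 3 to all of them.

**Budgets.** Let $j_1>\dots>j_r$ be the levels that occur in a segment, and put $j_i=0$ for $i>r$. Its paths of level $j_i$ receive the budget $j_i-j_{i+5}$.

A segment of length $m$ has $O(\log m)$ paths over all levels, and their budgets add up to at most $20j_1=O(\log m)$. Summing over all segments,
$$\sum_Q(t_Q+1)=O(z\log(n/z)). \tag{5}$$

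**The hypothesis of Lemma 5.** Fix a level $j$, a node $a$ of its forest, and an integer $t\ge0$. If $t\ge j$, then at most $\ell\le2^t$ paths include $a$, by Lemma 3(3).

So let $t<j$, and put $\lambda=2^{j-t}$. Take a path through $a$ with budget at most $t$. Let its segment end at $y$, let $j=j_i$ in that segment, and let $p$ be the cut given by Lemma 3(2).

Since $j_{i+5}\ge j-t>0$, the segment has boundaries $e<e^*<w$ of levels $j_{i+2}$, $j_{i+3}$, and $j_{i+5}$. They satisfy
$$p<e,\qquad w-e^*\ge4\lambda,\qquad y-w\ge4\lambda.$$
The first inequality holds because $y-e<2\ell<y-p$. The other two hold because $y-e^*\ge16\cdot2^{j_{i+5}}$ and $4\cdot2^{j_{i+5}}\le y-w<8\cdot2^{j_{i+5}}$. We call $w-p\in(0,8\ell)$ the *offset* of the path.

We claim that two such paths from different segments have offsets at least $4\lambda$ apart. Suppose not, and let $D'=w'-p'$ be the offset of the one in the earlier segment. Then, in the later segment, $e^*<p+D'<y$.

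The strings $T(p..p+D']$ and $T(p'..w']$ are equal, since both are prefixes of $T(a..n]$. The second ends at the boundary $w'\le p$. But both $e$ and $e^*$ are in $[p,p+D')$, which contradicts Lemma 1(a).

Thus at most $8\ell/(4\lambda)=2^{t+1}$ segments contribute such paths, and each contributes at most four. This verifies the hypothesis.

**Total.** Apply Lemma 5 at each level. By (1) and $\delta\le z$, the forests have $O(z\log(n/z))$ nodes in total. By (5), the total number of paths and stops is then $O(z\log(n/z))$. Lemma 3(1) gives the theorem. ∎

### D. The Bound in Terms of $\delta$

**Theorem 8.** For every text, $z_e=O\bigl(\delta\log(n/\delta)\,\alpha(\min(\delta,n/\delta))\bigr)$.

*Proof.* For a boundary $e<n$, let $m(e)$ be the length of the longest prefix of $T(e..n]$ that occurs in $T(0..e]$.

We claim that $e$ is $\ell$-fresh whenever $m(e)<8\ell$. This is clear if $e$ is outside $[9\ell,n-9\ell]$. Otherwise, the leftmost occurrence of $T(e..e+m(e)+1]$ starts at or before $e$ and ends after $e$. It then lies within $T(e-8\ell..e+8\ell]$, which proves the claim.

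By Lemma 2 with $\ell=1$, only $O(\delta)$ boundaries have $m(e)<4$. Assign every other boundary $e<n$ to the power of two $\ell$ such that $4\ell\le m(e)<8\ell$.

For each $\ell$, select boundaries from left to right at distance at least $\ell$, as in Theorem 7. Each selected boundary $x$ gives the $\ell$-copy $(x,x+4\ell)$. By Lemma 2, there are $O(\min(\delta,n/\ell))$ of them. By Lemmas 3 and 6, the number of boundaries assigned to $\ell$ is
$$O\bigl(\min(\delta,n/\ell)\,\alpha(\min(\delta,\ell))\bigr).$$

Let $\bar\alpha=\alpha(\min(\delta,n/\delta))$. Each $\ell\le n/\delta$ contributes $O(\delta\bar\alpha)$. The $i$th power of two above $n/\delta$ contributes $O(2^{-i}\delta(\bar\alpha+i))$, and these terms add up to $O(\delta\bar\alpha)$. ∎

Since $\delta=O(b)$, it follows that $z_e=O(b\log(n/b)\,\alpha(n))$. Up to the factor $\alpha(n)$, LZ-End thus has the same worst-case ratio to the smallest bidirectional scheme as Lempel-Ziv [12].

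## IV. Lower Bounds

Theorem 7 is tight for all $n$ and $z$, for a well-known reason. Concatenate $m$ runs of distinct symbols, each of length about $n/m$. Then $z=\Theta(m)$, whereas LZ-End needs $\Omega(\log(n/m))$ phrases per run because its sources cannot overlap their phrases.

In this section we show that the factor $\alpha$ in Theorem 8 is also necessary. We first build a hard sequence of requests on a tree, and then encode it as a text.

### A. A Hard Sequence of Requests

Consider a complete binary tree of height $h$, with the leaves at height 0. We write $v_i$ for the ancestor of $v$ at height $i$.

**Definition 3.** A *request* is a pair $(v,t)$, where $v$ is a leaf and $t\in[0,h]$ is its *target*. A sequence of requests is *sorted* if the targets are nondecreasing. A *gap* of the request $(v,t)$ is an interval $[i,j]$, with $0\le i\le j<t$, such that every earlier request whose leaf is in the subtree of $v_i$ has target at most $j$.

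**Lemma 9.** For every sufficiently large $h$, there is a sorted sequence with one request per leaf in which each request has $\Omega(\alpha(h))$ pairwise disjoint gaps, none of which includes 0.

*Proof.* Let $H(0,s)=H(k,0)=0$. For $k,s\ge1$, let
$$H(k,s)=h'+1+H(k-1,2^{h'+1}),\qquad\text{where } h'=H(k,s-1).$$
We show by double induction that the tree of height $H(k,s)$ has a sorted sequence with $s$ requests per leaf, each having $k$ disjoint gaps. This is trivial if $k=0$ or $s=0$.

Otherwise, first run the sequence for $(k,s-1)$ in every subtree of height $h'$. We merge these sequences by target, keeping the order within each one. Different subtrees do not affect each other's gaps.

Next, regard the nodes of height $h'+1$ as the leaves of a top tree, and run on it the sequence for $(k-1,2^{h'+1})$. Each top leaf has $2^{h'+1}$ requests, and we give one to each original leaf below it.

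These requests keep their $k-1$ gaps, shifted up by $h'+1$, because the targets of the first stage are at most $h'$. For the same reason, each has the additional gap $[0,h']$. This completes the induction.

We now check that $H(k,s)\le A_{2k+2}(s)$ for all $s\ge1$. This is clear for $k=0$, so assume it for $k-1$. If $x\ge\max(2,h')$, then
$$h'+1+H(k-1,2^{h'+1})\le2A_{2k}(2^{x+1})\le A_{2k}^{(3)}(x)\le A_{2k+1}(x).$$
Hence $H(k,s)\le A_{2k+1}^{(s)}(2)\le A_{2k+2}(s)$.

Given $h$, take $k=\lfloor(\alpha(h)-3)/2\rfloor$, so that $H(k,1)<h$. Run the sequence for $(k,1)$ in every subtree of height $H(k,1)$, and merge by target. Each request has at least $k-1$ disjoint gaps that avoid 0. ∎

### B. The Text

Fix $h$ and the sequence of Lemma 9, whose targets are all positive. Let $N=2^h$ and $K=3N$, and let $\Lambda\ge4N^2$ be a power of two. We use the symbols $0$, $1$, $c_0,\dots,c_h$, and $\#_1,\dots,\#_h$.

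Number the nodes of each height from zero. The node $v$ of height $i$ and number $\mathrm{id}(v)$ gets the label
$$w(v)=0^{m_v}c_i^{K},\qquad\text{where } m_v=\Lambda/2^i+\mathrm{id}(v).$$
Let $W(v)$ be the concatenation of the labels from $v$ up to the root. Then $|w(v)|\le2\Lambda/2^i$ and $|W(v)|\le4\Lambda/2^i$.

**Definition 4.** We form a list of pairs $(v,t)$. It starts with the *preparatory* pairs: all those with $1\le t\le\mathrm{height}(v)$, by decreasing height of $v$. It continues with the requests, in order. If the $k$th pair is $(v,t)$, then the $k$th *record* is
$$W(v)\,0^{\Lambda}\,\#_t\,1^{\Lambda+k},$$
and $t$ is its *type*. The string $G_\Lambda$ is the concatenation of all the records.

There are fewer than $2N$ preparatory records, and thus fewer than $K$ records in all. It follows that $|G_\Lambda|\le21N\Lambda$.

The preparatory records let the parser finish a request $(v,t)$ with one long phrase once it reaches height $t$. The request then creates no shortcut beyond that height.

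**Lemma 10.** Let $G_\Lambda$ occur in a text in which its symbols appear nowhere else. Then there are $\Omega(N\alpha(h))$ boundaries within it.

*Proof.* We define the *limit* of a request record $(v,t)$ as $t$. The limit of a preparatory record $(v,t)$, where $v$ is not the root, is $\mathrm{height}(v)+1$. The *closed zone* of record $k$, of limit $\tau$, consists of its cuts that come after at least $k+1$ symbols $c_\tau$ and before its symbol $\#$.

For a node $u$ of height $i\ge1$, we call $c_{i-1}0^{m_u}c_i$ its *signature*. It occurs once in each record that starts at a proper descendant of $u$, and nowhere else. All such records have a limit.

*Claim 1. In a record $(v,t)$ of limit $\tau$, there is at most one boundary among the cuts from the start of $W(v_\tau)$ up to the cut just before $\#_t$.*

In any record $k'$, the phrase that includes its symbol $\#$ ends within that record. This is because every earlier $\#$ is followed by fewer than $\Lambda+k'$ symbols $1$ and then by a $0$.

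The record $(v,t)$ is preceded by the preparatory record $(v_\tau,t)$, of some index $k'$. So, for some $m\le\Lambda+k'$, the string $W(v_\tau)\,0^\Lambda\,\#_t\,1^m$ has an earlier occurrence ending at a boundary. This string also occurs in the current record, and Lemma 1(a) proves the claim.

*Claim 2. There is no boundary in a closed zone.*

Let $k$ be the first record that violates this, with pair $(v,t)$ and limit $\tau$. By Claim 1, the phrase that ends in its closed zone starts before $W(v_\tau)$. Its copied part thus includes the signature of $v_\tau$, continues through at least $k$ symbols $c_\tau$, and ends before the next $\#$.

The source therefore ends in a record $k'<k$ that starts at a proper descendant of $v_\tau$. That record has limit at most $\tau$. If it is preparatory, this holds by definition. If it is a request, then so is record $k$, and the requests are sorted.

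The source then ends in the closed zone of record $k'$. Since sources end at boundaries, this contradicts the choice of $k$.

*Claim 3. Let $[i,j]$, with $i\ge1$, be a gap of the request $(v,t)$. Then its record has a boundary at or after the start of $w(v_i)$ and before the end of $w(v_j)$.*

Otherwise a single phrase covers everything from the last symbol of $w(v_{i-1})$ to the end of $w(v_j)$. Its copied part includes the signature of $v_i$ and at least $K-1$ symbols $c_j$.

In the source, that signature lies in a record $k'\le K-2$ that starts at a proper descendant of $v_i$. Both the limit and the type of that record are at most $j<t$. For a preparatory record this holds because it starts below height $i$, and for a request it is the definition of a gap.

As the types differ, the copied part ends before the next $\#$. The source then ends in the closed zone of record $k'$, contradicting Claim 2.

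Disjoint gaps give distinct boundaries, so the result follows from Lemma 9. ∎

The labels shrink geometrically with the height. As a result, $G_\Lambda$ has many distinct substrings only at lengths close to $\Lambda$.

**Lemma 11.** For every $\ell\ge1$, the string $G_\Lambda$ satisfies
$$d_\ell/\ell=O\bigl(h+N\min(\ell/\Lambda,\ \Lambda/\ell)\bigr).$$

*Proof.* For $\ell\ge\Lambda$, it suffices to note that $d_\ell\le|G_\Lambda|$.

For $\ell<\Lambda$, let $i\le h$ be the largest height with $\Lambda/2^i\ge\ell$. Then $N/2^i\le1+2N\ell/\Lambda$. Call *long* the runs $0^{m_v}$ of the nodes of height at most $i$, the runs $0^\Lambda$ that precede a symbol $\#$, and the runs of $1$s. Each has length at least $\ell$.

The long runs split $G_\Lambda$ into pieces. Any substring of length $\ell$ lies within one piece together with its adjacent long runs. A piece has one of these forms:

- the empty string, a symbol $\#_t$, or a run $c_j^K$;
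- $c_i^KW(u)$, where $u$ has height $i+1$;
- $W(u)$, where $u$ has height greater than $i$.

So there are $O(h+N/2^i)$ distinct pieces, and each adjacent long run consists of $0$s or of $1$s. In the last two cases, $|W(u)|<4\ell$.

Shortening a longer run to length $\ell$ preserves the set of substrings of length $\ell$. Hence each distinct piece contributes $O(\ell)$ of them. ∎

**Theorem 12.** For all integers $n\ge2$ and $D$ with $\log_2^2 n\le D\le n$, there is a text of length $n$ with $\delta=\Theta(D)$ and
$$z_e=\Omega\bigl(D\log(n/D)\,\alpha(n/D)\bigr).$$

*Proof.* If $n/D$ is below any fixed constant, take $D$ distinct symbols followed by a run. So assume that $n/D$ is large.

Let $L=\lfloor\frac12\log_2(n/D)\rfloor$ and $h=\lceil2\log_2L\rceil$. Then $Lh\le N<2L^2\le D$, and $\alpha(h)\ge\alpha(n/D)-O(1)$.

For each of the $L$ values $\Lambda=4N^22^j$, with $0\le j<L$, take $\lfloor D/N\rfloor$ copies of $G_\Lambda$. Write every copy over its own alphabet and concatenate them all. The total length is at most $84DN^22^L\le n/2$. Append $D$ new distinct symbols, and complete the text to length $n$ with a run.

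By Lemma 10, $z_e=\Omega(DL\,\alpha(h))$, as required.

Clearly $\delta\ge d_1\ge D$. For the converse, fewer than $\ell$ substrings of length $\ell$ cross each junction between copies. By Lemma 11,
$$\frac{d_\ell}{\ell}=O\Bigl(D+\frac DN\sum_\Lambda\bigl(h+N\min(\ell/\Lambda,\Lambda/\ell)\bigr)\Bigr)=O\Bigl(D+\frac DN(Lh+N)\Bigr)=O(D),$$
because the minima form two geometric series. ∎

A single copy already separates the greedy parse from the optimal one.

**Theorem 13.** There is an infinite family of texts with $z_e=\Omega(g\,\alpha(n))$ and $z_e=\Omega(z_{end}\,\alpha(n))$.

*Proof.* Take $T=G_\Lambda$ with $\Lambda=4N^2$, so that $n=O(N^3)$. By Lemma 10, $z_e=\Omega(N\alpha(n))$.

The runs $0^{\Lambda/2^i}$, $c_i^K$, and $1^\Lambda$ can be generated with $O(h^2)$ rules. Every other run is one symbol longer than a run already generated. Each string $W(v)$, each record, and each concatenation of a further record takes $O(1)$ more rules. Thus $g=O(N)$.

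Finally, prune the parse tree of a smallest grammar so that only the leftmost occurrence of each nonterminal is expanded [16], [12]. Its $O(g)$ leaves parse $T$. Each leaf is a single symbol or a copy of an earlier expanded node, and that node ends where a leaf ends. Hence $z_{end}=O(g)$. ∎

## V. Conclusions

We have shown that the worst-case ratio between the LZ-End and Lempel-Ziv parses is $\Theta(\log(n/z))$. Every structure of size $O(z_e)$, such as those of [4], [5], therefore takes $O(z\log(n/z))$ space. This is the same guarantee that is known for grammars.

In terms of substring complexity, the worst case is $\Theta(\delta\log(n/\delta)\,\alpha(n/\delta))$ whenever $\delta\ge\log^2 n$. Greedy LZ-End thus misses the bound satisfied by Lempel-Ziv, by exactly an inverse Ackermann factor.

Some questions remain. Our lower bound uses growing alphabets, and we have not matched Theorem 8 for slowly growing $\delta$. We do not know whether the factor $\alpha$ is needed in terms of $b$. Lastly, since $z\le z_{end}$, Theorems 7 and 13 place the worst-case ratio $z_e/z_{end}$ between $\Omega(\alpha(n))$ and $O(\log n)$, and its true order is open.
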